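\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\title{Extinction, limited range and invasion\\ in the Kirkpatrick-Barton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the Kirkpatrick-Barton model, which couples the size of a population to its mean phenotypic trait, on a line where the optimal trait has slope $B$. Simulations have indicated since 1997 that a population dies out, settles in a limited range or invades the line, depending on $B$ and on the genetic variance $A$. We prove that these three behaviours occur, and we locate them. Every localised population dies out when $B\geq\sqrt2(1+A/2)$, and this threshold is optimal for every $A$. For $A\leq1$, every population invades when $B\leq\sqrt A/25$, whereas for $K\sqrt A\leq B<\sqrt2(1+A/2)$, with $K$ a universal constant, a steady population with Gaussian tails is nonlinearly stable up to translation. For fixed $B<\sqrt2$, any given compactly supported population converges to a translate of that state once $A$ is small enough. The proofs rest on two dissipation identities and on a pointwise estimate of gene swamping in the tails.
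\end{abstract}

\section{Introduction}

We study the long time behaviour of a sexual population that disperses and adapts along an environmental gradient. Its size $N(t,x)$ and its mean phenotypic trait $Z(t,x)$, for $t\geq0$ and $x\in\R$, follow the \emph{Kirkpatrick-Barton Model} \cite{KB,Pease}:
\[
{\bf(KBM)}\qquad\left\{\begin{aligned}
\partial_tN-\partial_x^2N&=\Big[1-\frac12(Z-Bx)^2-N\Big]N,\\
\partial_tZ-\partial_x^2Z&=2\frac{\partial_xN\,\partial_xZ}{N}-A(Z-Bx).
\end{aligned}\right.
\]
Here $Bx$, with $B>0$, is the optimal trait at location $x$, and $A>0$ is the genetic variance. The term $2\partial_xN\partial_xZ/N$ is the gene flow: it carries the trait of crowded regions into sparse ones.

Kirkpatrick and Barton \cite{KB} observed three outcomes in their simulations. The population invades the whole line if $B$ is small, it dies out if $B$ is large, and in between it survives in a limited range, although the habitat has no boundary. This last outcome is the main prediction of the model. Raoul \cite{Raoul} derived (KBM), on a torus and for a bounded optimal trait, from a kinetic model of sexual reproduction, and pointed to the three regimes as a source of difficult mathematical questions. In this paper we establish them for the Cauchy problem. With
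\begin{equation}\label{def:Be}
B_e:=\sqrt2\Big(1+\frac A2\Big),\qquad \lambda:=1+\frac A2-\frac B{\sqrt2}=\frac{B_e-B}{\sqrt2},
\end{equation}
our results read as follows when $A\leq1$, which covers the values simulated in \cite{KB}:
\begin{center}
\begin{tabular}{ll}
$B\leq\sqrt A/25$: & every population invades the line;\\
$K\sqrt A\leq B<B_e$: & a limited range is nonlinearly stable;\\
$B\geq B_e$: & every localised population dies out.
\end{tabular}
\end{center}

Earlier rigorous work on this problem concerns special solutions or simplified models. Miller \cite{Miller} constructed travelling waves and localised steady states of (KBM) by geometric singular perturbation theory, in the presence of a small parameter. Simplified models were analysed by Miller and Zeng \cite{MZ} and by Mirrahimi and Raoul \cite{MR}. The formal limit $A\to0$ of \cite{MR} depends only on $B/\sqrt A$, in our notation, which suggests the scale of the first transition. Approximate invasion speeds are discussed in \cite{MV}, and \cite{SM} reviews the later developments of the model. The value $B_e$ is the one predicted by the Gaussian computations of \cite{Pease,KB,Barton}: without the competition term, (KBM) has the solution $N=\exp(\lambda t-(1-\lambda)x^2/2)$, $Z=Ax/\sqrt2$. Finally, Alfaro and Ducrot \cite{AD} proved an invasion result for a system with the same gene flow term and no environmental gradient. We know of no published result on the long time behaviour of the Cauchy problem for (KBM) with $B>0$.

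For asexual populations, survival and propagation are governed by a linear eigenvalue problem \cite{ACR,BJS}. No such tool is available here. (KBM) has no comparison principle, and it remains nonlinear at low density. Moreover, a limited range cannot be stable for a purely local reason, because a tiny, isolated and well adapted population far away can grow. One has to show that migrants from the centre prevent such populations from forming.

We use three ingredients. The first is an exact dissipation identity for $\int N^2\exp(\pm\sqrt{2/A}\,Z)\,dx$, based on the factorisation of the harmonic oscillator. The second is the entropy $\frac12(1-N)^2+\frac12N(Z-Bx)^2$, from which a spatial average produces a scalar inequality of Fisher-KPP type. Its dissipation is a spatial form of Fisher's fundamental theorem of natural selection \cite{Fisher}, and it is built like the entropies of relaxation systems \cite{CLL}. The third is a maximum principle for $Ne^{\kappa Z^2}$, in the spirit of convex invariant regions \cite{Weinberger}, which we combine with a Harnack inequality to control the tails. We also borrow the use of a shift driven by a differential equation from the stability theory of viscous shocks \cite{KV}.

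\section{Main results and organisation of the paper}

We denote the maladaptation, the growth rate and the heat operator by
\[
V:=Bx-Z,\qquad r:=1-\frac{V^2}2-N,\qquad \cH:=\partial_t-\partial_x^2,
\]
and we set $Y:=NV$. The heat semigroup is $e^{t\Delta}$. The initial data are always supposed to satisfy

\begin{ass}\label{ass}
$N^0$ and $Z^0$ are continuous, $N^0\geq0$, $N^0\not\equiv0$, and $N^0e^{\kappa(V^0)^2}\leq M$ on $\R$ for some $\kappa,M>0$.
\end{ass}
This holds for continuous data when $N^0$ has compact support, or when $N^0$ and $V^0$ are bounded. (KBM) is invariant under the translations $(N,Z)\mapsto(N,Z)^\xi:=(N(\cdot-\xi),Z(\cdot-\xi)+B\xi)$. We compare two states with
\[
d\big((N_1,Z_1),(N_2,Z_2)\big):=\|N_1-N_2\|_{L^\infty}+\|Y_1-Y_2\|_{L^\infty}.
\]

\subsection{Existence and uniqueness of solutions of (KBM)}

\begin{defi}\label{def:sol}
A solution of (KBM) is a classical solution on $(0,\infty)\times\R$, with $N>0$, such that $(N,Y)$ extends continuously to $t=0$ with value $(N^0,Y^0)$, and such that for each $T>0$, the function $Ne^{\kappa_TV^2}$ is bounded on $(0,T]\times\R$ for some $\kappa_T>0$.
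\end{defi}

\begin{prop}\label{prop:exist}
Let $A\geq0$ and $B>0$. Under Assumption~\ref{ass}, (KBM) has a unique solution. Consider moreover two solutions, with variances $A_1,A_2\in[0,\bar A]$, whose data satisfy Assumption~\ref{ass} with the same $\kappa,M$. Their distance satisfies
\[
\sup_{t\leq T}d(t)\leq C\big(d(0)+|A_1-A_2|\big)^\sigma,
\]
where $C,\sigma>0$ depend only on $T,\kappa,M,\bar A,B$.
\end{prop}

\subsection{Long time behaviour of solutions of (KBM)}

\begin{theo}[Extinction]\label{thm:ext}
Let $A>0$ and $B\geq B_e$. If
\begin{equation}\label{eq:loc}
\int_\R(N^0)^2\cosh\Big(\sqrt{2/A}\,Z^0\Big)\,dx<\infty,
\end{equation}
in particular if $N^0$ has compact support, then $\|N(t)\|_{L^\infty}\to0$ as $t\to\infty$, and $\|N(t)\|_{L^\infty}\leq Ce^{\lambda t}$.

For every $A>0$ the threshold is optimal: if $B<B_e$ is close to $B_e$, some solution satisfying \eqref{eq:loc} does not die out.
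\end{theo}

Some localisation is necessary, since $(N,Z)=(1,Bx)$ is a solution for all $A$ and $B$.

\begin{theo}[Survival and invasion]\label{thm:inv}
Let $A>0$, $m:=\min(A,1)$, and let $(N,Z)$ be any solution of (KBM).
\begin{enumerate}
\item[(i)] If $B\leq1/2$, then $\limsup_{t\to\infty}\|N(t)\|_{L^\infty}\geq m/60$.
\item[(ii)] If $B\leq\sqrt m/25$, then
\[
\lim_{t\to\infty}\ \sup_{|x|\leq\sqrt m\,t/10}\Big(|N(t,x)-1|+|Z(t,x)-Bx|\Big)=0.
\]
\end{enumerate}
\end{theo}

\begin{theo}[Stability of a limited range]\label{thm:lim}
There is a universal constant $K$ with the following property. If $0<A\leq1$ and $K\sqrt A\leq B<B_e$, then (KBM) has a steady solution $(N_*,Z_*)$ such that
\begin{equation}\label{eq:tailstar}
0<N_*\leq\exp\Big(\frac1B-\frac{Bx^2}{32}-\frac KBZ_*^2\Big),
\end{equation}
and for every $M>0$ there are $\varepsilon,\gamma,C>0$ for which the following holds. If
\begin{equation}\label{eq:hyp}
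N^0\leq M\exp\Big(-\frac{x^2}M-\frac KB(Z^0)^2\Big),\qquad d\big((N^0,Z^0),(N_*,Z_*)\big)\leq\varepsilon,
\end{equation}
then there is $\xi_\infty\in\R$ such that, for all $t\geq0$ and $x\in\R$,
\begin{equation}\label{eq:concl}
N(t,x)\leq Ce^{-\gamma x^2},\qquad d\big((N,Z)(t),(N_*,Z_*)^{\xi_\infty}\big)\leq Ce^{-\gamma t}.
\end{equation}
\end{theo}

The last result concerns initial data that are far from the steady state.

\begin{theo}[Convergence to a limited range]\label{thm:attr}
Let $0<B<\sqrt2$, and let $(N^0,Z^0)$ be any initial datum with $N^0$ compactly supported. There is $A_0>0$ such that for $0<A\leq A_0$, the solution satisfies \eqref{eq:concl} for some $\xi_\infty\in\R$ and $\gamma,C>0$.
\end{theo}

\begin{rem}
For small $A$, Theorems~\ref{thm:inv} and~\ref{thm:lim} place the transition from invasion to limited range at $B\asymp\sqrt A$. We do not determine the constant, and we do not describe the dynamics between the regions above. In Theorem~\ref{thm:attr}, $A_0$ depends on the initial datum. Whether all compactly supported data converge for fixed $(A,B)$ remains open.
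\end{rem}

Proposition~\ref{prop:exist} is proved in Section~\ref{sec:exist}, together with the tail estimates used throughout. Sections~\ref{sec:ext} and~\ref{sec:inv} treat extinction and invasion. Theorems~\ref{thm:lim} and~\ref{thm:attr} are proved in Section~\ref{sec:lim}. The Appendix contains the auxiliary results on stationary problems.

\subsection{Biological interpretation}

The environment of (KBM) looks the same from every point, and the perfectly adapted population $(1,Bx)$ is always an equilibrium. Theorem~\ref{thm:ext} shows that on a steep gradient no localised population can reach it, or even survive, however large and well adapted it is at first. Theorems~\ref{thm:lim} and~\ref{thm:attr} show that gene flow alone can stop an expansion for all time, with the position $\xi_\infty$ of the range set by history. The mechanism is isolated in Lemma~\ref{lem:tail}: the trait of peripheral populations follows only a small fraction of the change in the optimum. All of this relies on the genetic variance being constant. We refer to \cite{Barton,SM} for models where it evolves.

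\subsection{Preliminary: equations satisfied by solutions of (KBM)}

Subscripts $t$ and $x$ denote derivatives. The pair $(N,Y)$ solves
\begin{equation}\label{eq:NY}
\cH N=rN,\qquad \cH Y+2BN_x=(r-A)Y.
\end{equation}
For a smooth function $F$ of the trait, the gene flow term cancels the cross derivatives, and
\begin{equation}\label{eq:FZ}
\cH\big(NF(Z)\big)=N\big[rF+AVF'-F''Z_x^2\big].
\end{equation}
Similarly, if $F=F(t,V)$ and primes denote derivatives in $V$, the relation $V_x=B-Z_x$ gives
\begin{equation}\label{eq:FV}
\cH(NF)+2B(NF')_x=N\big[F_t+rF-AVF'+(B^2-Z_x^2)F''\big].
\end{equation}

\section{Existence of solutions for (KBM)}\label{sec:exist}

\subsection{A priori estimates}

In the next lemma, any time can play the role of the initial time.

\begin{lem}\label{lem:ap}
Let $A\geq0$, let $(N,Z)$ be a solution, and let $\bar N:=\max(1,\|N^0\|_{L^\infty})$.
\begin{enumerate}
\item[(i)] $N\leq\bar N$, and $\limsup_{t\to\infty}\|N(t)\|_{L^\infty}\leq1$.
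\item[(ii)] If $N^0e^{\kappa(V^0)^2}\leq M$, then $N\exp\big(V^2/(\kappa^{-1}+4B^2t)\big)\leq Me^t$.
\item[(iii)] For $t\geq1/B$, we have $Ne^{V^2/(4B)}\leq\bar Ne^{1/B}$.
\item[(iv)] For $\theta\in\R$, we have $Ne^{\theta Z}\leq e^{(1+\theta^2A^2/2)t}\,e^{t\Delta}\big(N^0e^{\theta Z^0}\big)$. In particular, if $N^0e^{\kappa(Z^0)^2}\leq M$, then $N\exp\big(Z^2/(\kappa^{-1}+2A^2t)\big)\leq Me^t$.
\item[(v)] If $Ne^{\kappa V^2}\leq M$ on $(0,t]\times\R$ and $M':=Me^{2\kappa M}$, then
$N(t)\geq M'\big(e^{t\Delta}N^0/M'\big)^{\exp(t/(2\kappa))}$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from a comparison with the logistic equation. Next, let $S=Ne^{\theta(s)V}$, where $s$ is the time variable. On bounded time intervals $S\leq C\sqrt N$, so $S$ is bounded and continuous up to $s=0$. We use \eqref{eq:FV} and maximise over $V$ to get
\[
\cH S+2B\theta S_x\leq\Big(1+\frac12(\theta'-A\theta)^2+B^2\theta^2\Big)S.
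\]
With $\theta(s)=\theta_1e^{-A(t-s)}$, the maximum principle gives
\[
Ne^{\theta_1V}\leq M\exp\Big(t+\theta_1^2\Big(\frac1{4\kappa}+B^2t\Big)\Big)
\]
at time $t$. With $t=1/B$ and $\theta(s)=\theta_1Bs\,e^{-A(t-s)}$, it gives $Ne^{\theta_1V}\leq\bar N\exp(1/B+B\theta_1^2)$. An optimisation over $\theta_1\in\R$ yields (ii) and (iii).

By \eqref{eq:FZ}, $\psi=Ne^{\theta Z}$ satisfies $\cH\psi\leq(1+\theta^2A^2/2)\psi$. It grows at most exponentially in $x$, so the comparison principle gives the first part of (iv). The second part follows by optimising over $\theta$.

For (v), set $u=\ln(M/N)\geq\kappa V^2$. Then $\cH u+u_x^2=-r\leq u/(2\kappa)+M$. Hence $U=e^{-s/(2\kappa)}(u+2\kappa M)$ satisfies $\cH U+U_x^2\leq0$. The bounded function $e^{-U}$ is therefore a super-solution of the heat equation, which is (v).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

\step{Step 1: Stability and uniqueness}
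We use a truncation argument of Osgood-Yudovich type \cite{Yud}. The left-hand side of \eqref{eq:NY} generates the semigroup
\[
P_t(f,g)=\big(e^{t\Delta}f,\ e^{t\Delta}g-2Bt\,\partial_xe^{t\Delta}f\big).
\]
For $t\leq1$, it is bounded for the norm $\|f\|_{L^\infty}+\Lambda^{-1}\|g\|_{L^\infty}$, uniformly in $\Lambda\geq1$. By Lemma~\ref{lem:ap}(ii), both solutions satisfy $Ne^{\kappa V^2}\leq M$ on $[0,T]$, with new constants $\kappa,M$.

The only term of \eqref{eq:NY} that is not Lipschitz on bounded sets is $V^2\,(N,Y)$. It differs from $\min(V^2,\Lambda^2)\,(N,Y)$ by at most $Ce^{-\kappa\Lambda^2/2}$. In the variables $(N,Y/\Lambda)$, this truncation is $\Lambda^2$ times a fixed Lipschitz map, homogeneous of degree one. Let $d_0>0$ be any number with $d_0\geq d(0)+|A_1-A_2|$. The Duhamel formula and the Gr\"onwall inequality give, for $t\leq\min(1,T)$,
\[
d(t)\leq C\Lambda\big(d_0+e^{-\kappa\Lambda^2/2}\big)e^{C\Lambda^2t}.
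\]
We may assume that $d_0$ is small, and we choose $\Lambda$ such that $e^{-\kappa\Lambda^2/2}=d_0$. Then $d(t)\leq Cd_0^{1/2}$ as long as $Ct\leq\kappa/8$. Finitely many iterations prove the stability estimate, and hence uniqueness.

\step{Step 2: Existence}
Replace $(N^0,Y^0)$ by $(N^0+\delta,Y^0)$, with $\delta>0$. The map $(N,Y)\mapsto Ne^{\kappa(Y/N)^2}$ is convex and homogeneous, so the new datum satisfies Assumption~\ref{ass} with $M+\delta$. The system \eqref{eq:NY} is locally Lipschitz on $\{N>0\}$, so it has a bounded classical solution, with $\inf N>0$, for a short time. Items (ii) and (v) of Lemma~\ref{lem:ap} bound $N$, $Y$ and $1/N$ on bounded time intervals, and the solution is global.

By Step 1, these solutions converge uniformly on each $[0,T]\times\R$ as $\delta\to0$. The limit inherits (ii) and (v). It is thus positive for $t>0$, and it is a classical solution by interior regularity. \qed

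\begin{rem}\label{rem:reg}
By Lemma~\ref{lem:ap}(iii), the right-hand sides in \eqref{eq:NY} are bounded for $t\geq1/B$. The Duhamel formula then shows that for $t\geq2/B$, $N$ and $Y$ are Lipschitz in $x$ and H\"older in $t$. The constants depend only on $B$, $\bar N$ and an upper bound on $A$.
\end{rem}

\section{Extinction}\label{sec:ext}

\begin{prop}\label{prop:id}
Let $\theta=\pm1/\sqrt{2A}$ and $\psi=Ne^{\theta Z}$. For $\chi\in C_c^\infty(\R)$, the function $f=\chi\psi$ satisfies
\begin{align*}
\frac12\frac d{dt}\int_\R f^2={}&\int_\R(\lambda-N)f^2-\int_\R\Big(f_x+\frac{V-\theta A}{\sqrt2}f\Big)^2\\
&-\frac1{2A}\int_\R\Big(Z_x-\frac A{\sqrt2}\Big)^2f^2+\int_\R\chi_x^2\psi^2.
\end{align*}
\end{prop}

\begin{proof}
Let $P=(V-\theta A)/\sqrt2$. Since $\theta^2A^2/2=A/4$, equation \eqref{eq:FZ} reads
\[
\cH\psi=\Big(1+\frac A4-N-P^2-\frac{Z_x^2}{2A}\Big)\psi.
\]
We multiply it by $\chi^2\psi$ and integrate, using
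\[
\int\chi^2\psi\psi_{xx}=-\int f_x^2+\int\chi_x^2\psi^2,\qquad \int\big(f_x^2+P^2f^2\big)=\int(f_x+Pf)^2+\int P_xf^2.
\]
Since $P_x=(B-Z_x)/\sqrt2$, it only remains to complete a square:
\[
1+\frac A4-\frac{B-Z_x}{\sqrt2}-\frac{Z_x^2}{2A}=\lambda-\frac1{2A}\Big(Z_x-\frac A{\sqrt2}\Big)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By \eqref{eq:loc} and Lemma~\ref{lem:ap}(iv), $\|\psi(t)\|_{L^2}$ is bounded on bounded time intervals. We drop the two squares in Proposition~\ref{prop:id}, integrate in time, and let $\chi\uparrow1$ with $\|\chi_x\|_{L^\infty}\to0$. Averaging over the two signs of $\theta$, we obtain
\[
e^{-2\lambda t}\int_\R N(t)^2\,dx+2\int_0^te^{-2\lambda s}\int_\R N(s)^3\,dx\,ds\leq\int_\R(N^0)^2\cosh\Big(\sqrt{2/A}\,Z^0\Big)dx.
\]
Lemma~\ref{lem:ap}(iv) with $\theta=0$ gives $\|N(t)\|_{L^\infty}\leq C\|N(s)\|_{L^j}$ for $1\leq t-s\leq2$ and $j=2,3$. The choice $j=2$ gives the bound $Ce^{\lambda t}$. The choice $j=3$ gives $\|N(t)\|_{L^\infty}^3\leq C\int_{t-2}^{t-1}\int_\R N^3\to0$, which covers the case $\lambda=0$. The optimality of $B_e$ is proved in Section~\ref{app:sharp}.
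\end{proof}

\section{Survival and invasion}\label{sec:inv}

\subsection{Proof of Theorem~\ref{thm:inv}(i)}

Let $\sigma=m/60$, and suppose that $N\leq\sigma$ for $t\geq t_0$. Fix a smooth, even and convex function $\Psi$ with $\Psi(V)=|V|$ for $|V|\geq1/2$, and $\Psi''\leq11/5$. Let
\[
\chi(x)=\frac1{\cosh(\sigma x)},\qquad F(t,V)=v(t)-\Psi(V),\qquad I(t)=\int_\R NF\chi\,dx.
\]
Here $v(t_0)\geq4/3$ is so large that $I(t_0)>0$. The function $v$ then decreases at rate $\sigma$ until it reaches $4/3$, and stays there. We have $|\chi'|,|\chi''|\leq\sigma\chi$ and $2B|F'|\leq1$, so \eqref{eq:FV} implies
\[
I'\geq\Big(1-\frac{v^2}2\Big)I+\int_\R N\chi\big[G-2\sigma(1+|F|)\big]dx,\qquad G:=\frac{v^2-V^2}2F+AV\Psi'-B^2\Psi''.
\]
If $|V|\leq1/2$, then $F\geq5/6$, $(v^2-V^2)/2\geq3/4$ and $B^2\Psi''\leq2F/3$. Hence $G\geq F/12\geq(1+F)/30$. If $|V|\geq1/2$, then
\[
G=\frac{v+|V|}2F^2+A|V|\geq\frac m2(1+F^2)\geq\frac m{30}(1+|F|).
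\]
The integral is therefore non-negative. It follows that $I$ stays positive, and that $I'\geq I/9$ for large times. This is impossible, because $I\leq v\sigma\int\chi$ is bounded. \qed

\subsection{Proof of Theorem~\ref{thm:inv}(ii)}

\step{Step 1: The entropy}
Let $H:=\frac12(1-N)^2+\frac12NV^2$, which is bounded by Lemma~\ref{lem:ap}. From \eqref{eq:NY} and \eqref{eq:FV},
\begin{align}
\cH H&=-N_x^2-NZ_x^2-N(r^2+AV^2)+B^2N-2BY_x\nonumber\\
&=-(N_x+BV)^2-NV_x^2-N(r^2+AV^2)+B^2V^2.\label{eq:H}
\end{align}
We have $|1-N|\leq|r|+\min(1,V^2/2)\leq|r|+|V|/\sqrt2$. Therefore $(1-N)^2+V^2\leq\frac52(r^2+V^2)$.

In the rest of the proof we use the variables $(mt,\sqrt m\,x)$, still denoted by $(t,x)$, and we set $\beta:=B/\sqrt m\leq1/25$. The two lines of \eqref{eq:H} then give
\begin{align}
\cH H&\leq-N_x^2-\tfrac25N\big[(1-N)^2+V^2\big]+\beta^2N-2\beta Y_x,\label{eq:H1}\\
\cH H&\leq-\tfrac25N\big[(1-N)^2+V^2\big]+\beta^2V^2.\label{eq:H2}
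\end{align}
We only consider times so large that $N\leq2$.

\step{Step 2: A scalar inequality of Fisher-KPP type}
Let $\la f\ra$ be the convolution of $f$ with $\frac12e^{-|x|}$, and define
\[
n:=\la N\ra,\qquad W:=\tfrac12-\la H\ra,\qquad \mathcal D:=\la N_x^2\ra+\tfrac15\big\la N[(1-N)^2+V^2]\big\ra.
\]
Since $W=\la N-N^2/2-NV^2/2\ra$, we have $-\frac52\mathcal D\leq W\leq n$. Also
\[
2\beta|\la Y\ra_x|\leq2\beta\la N|V|\ra\leq\tfrac15\la NV^2\ra+5\beta^2n.
\]
Thus \eqref{eq:H1} gives, in the sense of distributions,
\begin{equation}\label{eq:W0}
\cH W\geq\mathcal D-6\beta^2n.
\end{equation}
To bound $\mathcal D$ from below, we average the inequality
\[
N(y)(1-N(y'))^2\leq2N(y)(1-N(y))^2+4(N(y)-N(y'))^2
\]
in $y$ and $y'$. We then use the Poincar\'e inequality $\la N^2\ra-n^2\leq4\la N_x^2\ra$ for the exponential measure. This yields
\[
n(1-2W)\leq2\la N(1-N)^2\ra+32\la N_x^2\ra+2\la NV^2\ra\leq32\,\mathcal D.
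\]
Since $96\beta^2\leq1/6$, \eqref{eq:W0} becomes
\begin{equation}\label{eq:KPP}
\cH W\geq\frac n{16}\Big(\frac13-W\Big),\qquad n\geq W_+.
\end{equation}
Where $W\leq0$, we have $n\leq32\mathcal D$, and \eqref{eq:W0} gives $\cH W\geq\frac23\mathcal D\geq-W/4$. By the maximum principle,
\begin{equation}\label{eq:neg}
W\geq-Ce^{-t/4}.
\end{equation}

\step{Step 3: $W$ is bounded from below in a cone}
Part (i) of the theorem and Remark~\ref{rem:reg} provide $s_0,c_0>0$ and points $(t_j,x_j)$, with $t_j\to\infty$, such that $n\geq16c_0e^{-|x-x_j|}$ for $t\in[t_j,t_j+s_0]$. Let $U$ solve $\cH U=-c_0e^{-|x|}U$ with $U(0,\cdot)=1$, so that $U(s_0,\cdot)<1$. By \eqref{eq:KPP} and \eqref{eq:neg},
\[
\tfrac13-W(t_j+s_0,x)\leq\big(\tfrac13+Ce^{-t_j/4}\big)U(s_0,x-x_j).
\]
Hence there is $\delta\in(0,e^{-4}/6)$ such that $W(t_j+s_0,x)\geq\delta e^4$ for $|x-x_j|\leq20\pi$ and all large $j$. We fix $j$ so large that, in addition, $W\geq-\delta e^{-4}$ for $t\geq t_0:=t_j+s_0$.

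We now use the moving sub-solutions of \cite{AW}. For $|\nu|\leq1/8$, let
\[
\phi=\delta e^{-\nu z/2}\cos(z/20),\qquad z=x-x_j-\nu(t-t_0)\in[-20\pi,20\pi].
\]
Then $\cH\phi=(\nu^2/4+1/400)\phi\leq\phi_+/96$. Moreover $\phi\leq\delta e^4\leq1/6$, and $\phi\leq-\delta e^{-4}$ at $z=\pm20\pi$. On the other hand, \eqref{eq:KPP} gives $\cH W\geq W_+/96$ wherever $W\leq1/6$. The comparison principle implies $W\geq\phi$ for $t\geq t_0$. Taking $z=0$ and varying $\nu$, we obtain
\[
W(t,x)\geq\delta\qquad\text{for }|x-x_j|\leq(t-t_0)/8.
\]

\step{Step 4: Convergence}
Consider any sequence of points with $t\to\infty$ and $|x|\leq t/10$. By Remark~\ref{rem:reg}, the translates of $(N,Y)$ centred at these points converge locally uniformly on $\R^2$, up to an extraction. Lemma~\ref{lem:ap}(iii) shows that $H$ and $W$ converge too. The limit satisfies $N\leq1$ and $n\geq W\geq\delta$. It is then positive by Lemma~\ref{lem:ap}(v), and it is a classical solution defined for all $t\in\R$. It suffices to prove that $H\equiv0$ for this limit.

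By \eqref{eq:KPP}, the bounded function $(\frac13-W)_+$ is a sub-solution of $\cH u=-\delta u/16$ on $\R^2$. It therefore vanishes, that is $\la H\ra\leq1/6$. Let $S=\sup H$, so that $|Y|\leq\sqrt{2S}$. The heat kernel at time $1$ is at most $\frac e{\sqrt\pi}\cdot\frac12e^{-|x|}$. The Duhamel formula for \eqref{eq:H1} on a unit time interval then gives
\[
S\leq\frac e{6\sqrt\pi}+\beta^2+\frac{4\beta}{\sqrt\pi}\sqrt{2S}\leq0.26+0.13\sqrt S.
\]
Hence $S\leq3/8$, and so $N\geq1/8$ everywhere. It follows that $\beta^2V^2\leq NV^2/5$, and \eqref{eq:H2} gives $\cH H\leq-H/20$ on $\R^2$. Since $H$ is bounded, $H\equiv0$. \qed

\section{Limited range}\label{sec:lim}

\subsection{The steady state and its weighted inequalities}

We need estimates on the steady state that are uniform both as $B\to0$ and as $B\to B_e$. The next proposition is proved in Section~\ref{app:steady}. For $B<\sqrt2$, we denote by $N_\infty$ the positive bounded solution of $N''+(1-B^2x^2/2-N)N=0$, see Section~\ref{app:scalar}.

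\begin{prop}\label{prop:steady}
Assume that $0<4A(1+B)\leq B^2$ and $B<B_e$. Then $B<2$, and (KBM) has a steady solution with $N_*$ even and $Z_*$ odd, such that
\[
a:=N_*(0),\qquad p:=-\frac{N_*'}{N_*},\qquad b:=Z_*',\qquad\omega:=N_*+\frac{B^2x}p
\]
satisfy $0<a\leq1$, $a\geq1-B/\sqrt2$, and
\begin{equation}\label{eq:pb}
\frac{B^2}{12}\leq\frac px\leq\frac B{\sqrt2},\qquad 0\leq b\leq\min\Big(\frac B2,\frac{6A}B,\frac{2A}B\omega\Big).
\end{equation}
If $B<\sqrt2$ is fixed and $A\to0$, then $d((N_*,Z_*),(N_\infty,0))\to0$.
\end{prop}

From now on, $A\leq1$ and $K\sqrt A\leq B<B_e$, where $K\geq225$ will be fixed later. The proposition then applies. The letter $C$ denotes universal constants, which do not depend on $K$. The constants $C_*$ may depend on $K$, $B$, $M$ and a positive lower bound on $a$, but not otherwise on $A$.

From \eqref{eq:pb} we get
\begin{equation}\label{eq:cons}
\frac B2\leq V_*'\leq B,\qquad B\leq\omega\leq13,\qquad e^{-Bx^2/(2\sqrt2)}\leq\frac{N_*}a\leq e^{-B^2x^2/24},\qquad|Z_*|\leq\frac{6B|x|}{K^2}.
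\end{equation}
Lemma~\ref{lem:ap}(iii) gives $N_*\leq\exp(1/B-Bx^2/16)$, and \eqref{eq:tailstar} follows.

Let $\mu$ be the probability measure proportional to $N_*^2\,dx$. In this section, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\mu)$, and $\bar f:=\int f\,d\mu$. The operator $\cL:=\partial_x^2-2p\,\partial_x$ is symmetric in $L^2(\mu)$. We set
\[
Q(f)^2:=\|f'\|^2+B^2\bar f^{\,2}.
\]

\begin{lem}\label{lem:hardy}
For $f\in H^1(\mu)$,
\begin{equation}\label{eq:F1}
B^2\|f\|^2+B^2\int\frac{V_*^2}\omega f^2\,d\mu+\int_{|x|\geq8/B}V_*^2f^2\,d\mu\leq CQ(f)^2.
\end{equation}
Moreover, there is a universal $a_0>0$ such that, with $\vartheta:=\min(1,a/a_0)$ and $g:=f-(1-\vartheta)\bar f$,
\begin{equation}\label{eq:F2}
\|f'\|^2+\int\omega g^2\,d\mu\leq C\Big(\|f'\|^2+\la N_*f,g\ra\Big).
\end{equation}
\end{lem}

\begin{proof}
We use the ground state inequality on each half-line: if $\Theta>0$ and $-\cL\Theta\geq U\Theta$ on $\R\setminus\{0\}$, then $\int Uf^2\,d\mu\leq\|f'\|^2$ whenever $f(0)=0$.

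With $\Theta=|x|$ we can take $U=B^2/6$. Applied to $f-f(0)$, this gives
\begin{equation}\label{eq:poinc}
B^2\|f-\bar f\|^2\leq6\|f'\|^2,
\end{equation}
which bounds the first term of \eqref{eq:F1}. For the second one, we note that $V_*^2/\omega\leq xp$ and that
\[
2\int xpf^2\,d\mu=\int(xf^2)'\,d\mu\leq\|f\|^2+\int xpf^2\,d\mu+\frac{12}{B^2}\|f'\|^2.
\]
With $\Theta=1/N_*$ we have $U=V_*^2/2+N_*-1$, which is at least $V_*^2/4$ for $|x|\geq4/B$. We apply the inequality to $\chi f$, where $\chi=0$ for $|x|\leq4/B$, $\chi=1$ for $|x|\geq8/B$ and $|\chi'|\leq B/4$. This bounds the third term.

We turn to \eqref{eq:F2}. By \eqref{eq:cons}, there is a universal $c_1\in(0,1]$ such that $\int N_*\,d\mu\geq c_1a$ whenever $B\geq1$. Let $a_0=c_1/20$.

If $a<a_0$, then $B\geq\sqrt2(1-a)\geq1$ and $c_1\vartheta a=20a^2$. Thanks to \eqref{eq:poinc},
\[
\|f'\|^2+\la N_*f,g\ra\geq\|f'\|^2+20a^2\bar f^{\,2}-2\sqrt6\,a|\bar f|\,\|f'\|\geq\tfrac12\|f'\|^2+8a_0^2(\vartheta\bar f)^2.
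\]
Since $\omega\leq13$ and $\|g\|^2\leq6\|f'\|^2+(\vartheta\bar f)^2$, this proves \eqref{eq:F2}.

If $a\geq a_0$, then $g=f$. Differentiating $p'=p^2+1-V_*^2/2-N_*$ gives $-\cL p=V_*V_*'-N_*p$. With $\Theta=|p|$ we can thus take $U=B^2x/(4p)-N_*$. We apply the inequality to $\min(1,|x|)f$ and obtain
\[
\int\omega f^2\,d\mu\leq C\Big(\|f'\|^2+\int N_*f^2\,d\mu+\int_{|x|\leq1}f^2\,d\mu\Big).
\]
This proves \eqref{eq:F2}, because $N_*\geq a_0/3$ on $[-1,1]$.
\end{proof}

\subsection{Gene swamping in the tails}

Let $(N,Z)$ be a solution whose datum satisfies the first inequality of \eqref{eq:hyp}. We write $d(t)$ for its distance to $(N_*,Z_*)$, and we set $t_1:=2/B$.

\begin{lem}\label{lem:tail}
There are $R\geq8/B$ and $\eta_0>0$, with the same dependence as $C_*$, such that the following holds. If $d\leq\eta_0$ on $[0,T]$, then for $t_1\leq t\leq T$,
\begin{align}
|Z(t,x)|&\leq3K^{-1/2}B|x|&&\text{for }|x|\geq R,\label{eq:swamp}\\
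Ne^{V^2/(8B)}(t,x)&\leq C_*e^{-Bx^2/16}&&\text{for }x\in\R.\label{eq:gauss}
\end{align}
\end{lem}

\begin{proof}
If $\eta_0\leq a/6$, then $N\geq a/6$ on $[0,T]\times[-1,1]$. We apply Lemma~\ref{lem:ap}(v) on $[t-1/B,t]$, with $\kappa=1/(4B)$ as given by Lemma~\ref{lem:ap}(iii). The exponent in (v) is then $e^2$, and since $e^2/4<2$,
\begin{equation}\label{eq:low}
N(t,x)\geq C_*^{-1}e^{-2Bx^2}\qquad\text{for }t_1\leq t\leq T.
\end{equation}

Let $S=N\exp(KZ^2/(2B))$ and $M_1=\max(Me^{t_1},2e^{1/B})$. We have $4A^2/B\leq B/K$, so Lemma~\ref{lem:ap}(iv) gives $S(t_1)\leq M_1$.

Suppose that $S(s)\leq M_1$ for some $s\in[t_1,T]$, and let $J=[s,s+1/B]\cap[0,T]$. By Lemma~\ref{lem:ap}(iv) again, $N\exp(KZ^2/(4B))\leq M_1e^{1/B}$ on $J$. Together with \eqref{eq:low}, this gives
\[
Z^2\leq8B^2x^2/K+C_*\qquad\text{on }J\times\R.
\]
Hence \eqref{eq:swamp} holds on $J$, for a radius $R\geq8/B$ that does not depend on $s$ or $\eta_0$. For $|x|\geq R$, we then have $|V|\geq4B|x|/5\geq\max(2,4|Z|)$. Since $KA/B\leq1$, \eqref{eq:FZ} implies
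\[
\cH S\leq\Big(1-\frac{V^2}2+|V||Z|\Big)S\leq0\qquad\text{on }J\times\{|x|\geq R\}.
\]
For $|x|\leq R$, \eqref{eq:tailstar} shows that $S\leq2e^{1/B}\leq M_1$, provided $\eta_0$ is small enough. As $S\leq C_*e^{C_*x^2}$ on $J\times\R$, the maximum principle applies, and $S\leq M_1$ on $J\times\R$.

By induction, \eqref{eq:swamp} holds on $[t_1,T]$. Estimate \eqref{eq:gauss} follows from $|V|\geq4B|x|/5$ and Lemma~\ref{lem:ap}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lim}}

\step{Step 1: Equations for the perturbation}
Given a shift $\xi(t)$, we define for $t\geq t_1$
\[
\hat N(t,x)=N(t,x+\xi),\qquad\zeta(t,x)=V_*(x)-V(t,x+\xi),\qquad v=\frac{\hat N}{N_*}-1,\qquad w=\frac{\hat N}{N_*}\zeta.
\]
We choose $\xi$ as the solution of
\[
\xi'=B\bar w,\qquad\xi(t_1)=0.
\]
Since $N_*w=V_*\hat N-Y(t,\cdot+\xi)$, Remark~\ref{rem:reg} shows that $\bar w$ is Lipschitz in $\xi$, so $\xi$ is well defined. A direct computation gives
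\begin{align}
v_t&=\cL v-N_*v+\Big(V_*-\frac\zeta2\Big)w-(\hat N-N_*)v+\xi'(v_x-pv-p),\label{eq:v}\\
w_t&=\cL w-Aw+2bv_x+\rho w+\xi'\big(w_x-pw-(B-b)(1+v)\big),\label{eq:w}
\end{align}
where $\rho=V_*\zeta-\zeta^2/2-(\hat N-N_*)$.

Let $\eta\leq\min(1,\eta_0)$ be small. Let $T$ be the supremum of the times up to which $d\leq\eta$ and $|\xi|\leq\eta$. The first inequality of \eqref{eq:hyp} implies Assumption~\ref{ass} with constants that depend only on $K,B,M$. By Proposition~\ref{prop:exist}, $\sup_{[0,t_1]}d\to0$ as $\varepsilon\to0$. In particular $T>t_1$ for small $\varepsilon$.

We have $\zeta=Z(t,\cdot+\xi)-Z_*-B\xi$. Lemma~\ref{lem:tail} and \eqref{eq:cons} then give, on $[t_1,T)$,
\begin{equation}\label{eq:small}
|\zeta|\leq C_*\eta+CK^{-1/2}|V_*|\,\mathbf 1_{|x|\geq8/B},\qquad|\hat N-N_*|\leq C_*\eta,\qquad\|v\|^2\leq C_*\eta.
\end{equation}
The integrations by parts below are justified by \eqref{eq:gauss} and interior parabolic estimates for \eqref{eq:NY}.

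\step{Step 2: The energy estimate}
Let $g=v-(1-\vartheta)\bar v$, and define
\[
Q=Q(w),\qquad D=\|v_x\|^2+\la N_*v,g\ra,\qquad\cE=\frac K{B^2}\|w\|^2+\|v-\bar v\|^2+\vartheta\bar v^{\,2}.
\]
Lemma~\ref{lem:hardy} gives $\|w\|\leq CQ/B$ and $\|v\|^2\leq C_*D$. Combined with the Cauchy-Schwarz inequality and $b^2\leq C(A/B)^2\omega$, it also gives
\begin{equation}\label{eq:cross}
\int|V_*wg|\,d\mu\leq\frac CBQ\sqrt D,\qquad\|bg\|\leq\frac{CA}B\sqrt D.
\end{equation}

We test \eqref{eq:w} against $w$. Since $\la w_x-pw,w\ra=0$,
\[
\frac12\frac d{dt}\|w\|^2\leq-Q^2+2\la bg_x,w\ra+\la\rho w,w\ra+B\bar w\la b,w\ra-B\bar w\la(B-b)v,w\ra.
\]
The steady equation for $Z_*$ reads $(N_*^2b)'=-AN_*^2V_*$. Therefore, by \eqref{eq:cross},
\[
\la bg_x,w\ra=-\la bg,w_x\ra+A\la V_*g,w\ra\leq\frac{CA}BQ\sqrt D.
\]
We have $\rho\leq|V_*||\zeta|+|\hat N-N_*|$, so \eqref{eq:small} and \eqref{eq:F1} give $\la\rho w,w\ra\leq(CK^{-1/2}+C_*\eta)Q^2$. The last two terms are at most
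\[
\big(6A+B^2\|v\|\big)\|w\|^2\leq\big(CK^{-2}+C_*\sqrt\eta\big)Q^2.
\]
If $K$ is large and then $\eta$ is small, we obtain
\begin{equation}\label{eq:Ew}
\frac12\frac d{dt}\|w\|^2\leq-\frac12Q^2+\frac{CA}BQ\sqrt D.
\end{equation}

Next we test \eqref{eq:v} against $g$. We have $|\xi'|\leq Q$ and
\[
\big|\la v_x-pv-p,g\ra\big|=\frac12\Big|\int(v_xg-vg_x-g_x)\,d\mu\Big|\leq\Big(\frac12+\|v\|\Big)\|v_x\|\leq C\sqrt D.
\]
Using \eqref{eq:small}, \eqref{eq:cross} and $B<2$, we get
\begin{equation}\label{eq:Ev}
\frac12\frac d{dt}\Big(\|v-\bar v\|^2+\vartheta\bar v^{\,2}\Big)\leq-D+\frac CBQ\sqrt D+C_*\eta(Q^2+D).
\end{equation}
Since $KA/B^2\leq1$, \eqref{eq:Ew} and \eqref{eq:Ev} add up to
\[
\frac12\cE'\leq-\frac K{2B^2}Q^2-D+\frac CBQ\sqrt D+C_*\eta(Q^2+D).
\]
The constant $C$ is universal. We now fix $K$ so large that the cross term is absorbed, and then we fix $\eta$ small. This gives $\cE'\leq-\cE/C_*$ on $[t_1,T)$.

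\step{Step 3: Conclusion}
By \eqref{eq:gauss}, $\cE(t_1)\leq C_*d(t_1)$. In the other direction, we have
\[
\hat N-N_*=N_*v,\qquad Y(t,\cdot+\xi)-Y_*=V_*(\hat N-N_*)-N_*w.
\]
By \eqref{eq:gauss} and the Cauchy-Schwarz inequality, both functions have $L^2(dx)$ norm at most $C_*\cE^{1/4}$. They are uniformly Lipschitz by Remark~\ref{rem:reg}, so their supremum norms are at most $C_*\cE^{1/6}$. Hence
\[
d\big((N,Z)(t),(N_*,Z_*)^{\xi(t)}\big)\leq C_*\cE(t)^{1/6},\qquad|\xi'(t)|\leq C_*\cE(t)^{1/2}.
\]
Since $\cE$ decays exponentially, $d$ and $|\xi|$ stay below $\eta/2$ on $[t_1,T)$ if $\varepsilon$ is small. Thus $T=\infty$, and $\xi(t)$ converges exponentially fast to some $\xi_\infty$. This proves \eqref{eq:concl} for $t\geq t_1$. For $t\leq t_1$, the Gaussian bound follows from $N\leq e^te^{t\Delta}N^0$. \qed

\begin{rem}\label{rem:unif}
If $B<\sqrt2$, then $a\geq1-B/\sqrt2>0$. In that case the constant $\varepsilon$ obtained above depends only on $B$ and $M$, and not on $A$.
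\end{rem}

\subsection{Proof of Theorem~\ref{thm:attr}}

In this proof, the constants $c,C$ may depend on $B$ and on the initial datum. Let $z_0$ be the maximum of $|Z^0|$ on the support of $N^0$.

\step{Step 1: For $A=0$, the trait becomes uniform}
Let $(N,Z)$ be the solution with $A=0$. Letting $\theta\to\pm\infty$ in Lemma~\ref{lem:ap}(iv) gives $|Z|\leq z_0$, so that
\begin{equation}\label{eq:rb}
-C_0-B^2x^2\leq r\leq C_0-B^2x^2/4.
\end{equation}
Consider a non-trivial bounded solution $f\geq0$ of $\cH f=\tilde rf$, with integrable initial value, where $\tilde r$ satisfies \eqref{eq:rb}. The integrals $I_0=\int f$ and $I_1=\int fe^{-Bx^2/2}$ satisfy
\[
I_1'\geq-(C_0+B)I_1,\qquad I_0'\leq-(C_0+B+1)I_0+CI_1.
\]
Thus $I_0/I_1$ is bounded in terms of its initial value, and a fixed fraction of the mass of $f$ lies in a fixed interval. On $[t-1,t]$, we compare $f$ with the solutions given by the Mehler kernels of the two potentials in \eqref{eq:rb}. We obtain
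\begin{equation}\label{eq:meh}
ce^{-Cx^2}\leq f(t,x)/I_0(t)\leq Ce^{-cx^2},\qquad c\leq I_0(t)/I_0(t-1)\leq C,\qquad\text{for }t\geq1.
\end{equation}

We apply this to $N$. We also apply it, backwards in time, to the solution of $-\phi_t-\phi_{xx}=r\phi$ with $\phi(T,x)=e^{-x^2}$. The probability densities $\pi_t=N\phi/\int N\phi$ then lie between two fixed Gaussian functions for $1\leq t\leq T-1$, uniformly in $T$. By \eqref{eq:FZ}, $\int N\phi$ and $z_T:=\int Z\pi_t$ do not depend on $t$, and
\[
\Sigma(t):=\int(Z-z_T)^2\pi_t\qquad\text{satisfies}\qquad\Sigma'=-2\int Z_x^2\pi_t.
\]
For each $L>0$, the Poincar\'e inequality on $[-L,L]$ gives $\Sigma\leq C_L\int Z_x^2\pi_t+Ce^{-cL^2}$. Hence $\Sigma(t)$ is bounded on $[1,T-1]$ by a function of $t$ that tends to $0$ and does not depend on $T$. If $z$ is a limit point of $z_T$ as $T\to\infty$, then $Z(t)\to z$ in $L^2_{loc}$.

Both $N$ and $NZ$ solve $\cH f=rf$. By \eqref{eq:meh} and interior estimates, $Z$ is locally Lipschitz in $x$, uniformly for large $t$. The convergence is therefore locally uniform. After a translation, and a change of $z_0$, we may assume that $z=0$.

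\step{Step 2: For $A=0$, the population converges}
The largest eigenvalue of $\partial_x^2+1-B^2x^2/2$ is $1-B/\sqrt2>0$. By Step 1, a small multiple of the Dirichlet eigenfunction of a large interval is a sub-solution of the equation for $N$ at large times. Any limit of time translates of $N$ is thus an entire solution of $\cH N=(1-B^2x^2/2-N)N$, which lies between this sub-solution and $\bar N$. By comparison and Section~\ref{app:scalar}, it equals $N_\infty$. Lemma~\ref{lem:ap}(iii) and $|Z|\leq z_0$ control the tails, so $d((N,Z)(t),(N_\infty,0))\to0$.

\step{Step 3: Small positive $A$}
Let now $A>0$ and $T\geq\max(1,1/B)$. Lemma~\ref{lem:ap}(iv) gives
\[
N(T)/\bar N\leq\exp\Big(T-\frac{(|Z|-z_0)_+^2}{2A^2T}\Big).
\]
Since $N/\bar N\leq1$, we may raise the right-hand side to the power $1/T$. If $AT$ is small enough, it follows that $N(T)\leq C\exp(-(2K+1)Z^2/B)$, with $C$ independent of $T$. We take the geometric mean of this bound and of Lemma~\ref{lem:ap}(iii), and we use $V^2\geq B^2x^2/2-Z^2$. This shows that $(N,Z)(T)$ satisfies the first inequality of \eqref{eq:hyp}, with a constant $M$ independent of $T$ and $A$.

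Let $\varepsilon=\varepsilon(B,M)$ be given by Remark~\ref{rem:unif}. By Step 2, we can fix $T$ such that the solution with $A=0$ is within $\varepsilon/3$ of $(N_\infty,0)$ at time $T$. Propositions~\ref{prop:exist} and~\ref{prop:steady} then give $d((N,Z)(T),(N_*,Z_*))\leq\varepsilon$ for all small $A$. We conclude by applying Theorem~\ref{thm:lim} from time $T$, and the bound $N\leq e^te^{t\Delta}N^0$ on $[0,T]$. \qed

\section{Appendix}

\subsection{The logistic equation with a confining potential}\label{app:scalar}

Let $V\in C^1(\R)$ satisfy $B|x|/2\leq|V|\leq B|x|$, and let $\lambda_1$ be the largest eigenvalue of $\partial_x^2+1-V^2/2$ in $L^2(\R)$. We use the following classical facts. The equation
\[
N''+(1-V^2/2-N)N=0
\]
has a positive bounded solution if and only if $\lambda_1>0$. This solution is unique and at most $1$. It attracts, locally uniformly, all non-trivial bounded non-negative solutions of the corresponding parabolic equation.

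Bounded solutions have Gaussian decay, so the proofs for bounded domains \cite[Chapter~3]{CC} apply. Necessity follows by testing against the eigenfunction. Large constants and small Dirichlet eigenfunctions are super- and sub-solutions, and they produce maximal and minimal positive solutions $N_1\geq N_2$. These coincide because $\int N_1N_2(N_1-N_2)=0$.

\subsection{Proof of Proposition~\ref{prop:steady}}\label{app:steady}

Since $A\leq B/4$, the inequality $B<B_e$ forces $B<2$. Let $\mathcal K$ be the set of even continuous functions $b$ with $0\leq b\leq B/2$, with the topology of locally uniform convergence. For $b\in\mathcal K$, set $V=\int_0^x(B-b)$. By Section~\ref{app:scalar}, there is a unique triple $(\varphi,a,\ell)$, with $\varphi$ positive and bounded, such that
\[
\varphi''+\Big(1-\ell-\frac{V^2}2-a\varphi\Big)\varphi=0,\qquad\varphi(0)=1,\qquad a\geq0\geq\ell,\qquad a\ell=0.
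\]
Indeed, $a\varphi$ is the logistic solution if $\lambda_1>0$, and $(\varphi,\ell)$ is the principal eigenpair otherwise. The function $\varphi$ is even and $a\varphi\leq1$.

\step{Step 1: Estimates on $p=-\varphi'/\varphi$}
We have $p(0)=0$ and
\[
p'=p^2+1-\ell-\frac{V^2}2-a\varphi,\qquad p''=(2p'+a\varphi)p-VV'.
\]
If $p\geq kx$ at a large $x$, with $k>B/\sqrt2$, the first equation makes $p$ blow up. If $p\leq kx$ at a large $x$, with $0<k<B/(2\sqrt2)$, it makes $p$ fall and stay below $-kx$, and $\varphi$ is unbounded. So all limit points of $p/x$ at $+\infty$ lie in $[B/(2\sqrt2),B/\sqrt2]$.

For $k>B/\sqrt2$, a positive maximum of $p-kx$ on $(0,\infty)$ would give $0\geq p''>(2k^2-B^2)x$, which is false. Hence $p\leq Bx/\sqrt2$ for $x\geq0$, and $1-\ell-a=p'(0)\leq B/\sqrt2$.

Suppose next that, for some $x_0\geq0$,
\[
a\varphi\leq\alpha\ \text{ on }[x_0,\infty),\qquad0<k\leq\frac{B^2}{4(\alpha+B)},\qquad p(x_0)\geq kx_0.
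\]
Then $p\geq kx$ on $[x_0,\infty)$, since a negative minimum of $p-kx$ would give
\[
0\leq p''<(2k+\alpha)kx-B^2x/4\leq0.
\]
With $x_0=0$ and $\alpha=1$, we get $p/x\geq B^2/(4(1+B))\geq B^2/12$. In particular $\varphi$ decreases on $(0,\infty)$, so we may also take $\alpha=a\varphi(x_0)$ for any $x_0>0$. With $\omega=a\varphi+B^2x/p\geq a\varphi+B$, these two choices give
\begin{equation}\label{eq:sup}
\sup_{x\geq x_0}\frac{B^2x}{p(x)}\leq4\min\big(1+B,\omega(x_0)\big).
\end{equation}

\step{Step 2: The fixed point}
Define
\[
\mathcal Tb(x)=\frac A{\varphi(x)^2}\int_{|x|}^\infty\varphi^2V.
\]
We have $\int_{|x|}^\infty\varphi^2p=\varphi(x)^2/2$ and $V\leq Bx$ on $(0,\infty)$. Thus \eqref{eq:sup} gives
\[
0\leq\mathcal Tb\leq\frac{2A}B\min(1+B,\omega)\leq\frac B2.
\]
By Step 1, $a$ and $\ell$ are bounded and $\varphi$ lies between two fixed Gaussian functions. Compactness and the uniqueness of the triple show that $b\mapsto(\varphi,a,\ell)$ is continuous, and so is $\mathcal T$. Since $(\mathcal Tb)'=2p\,\mathcal Tb-AV$, the set $\mathcal T(\mathcal K)$ is relatively compact. The Schauder-Tychonoff theorem provides a fixed point $b$.

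If $a>0$, then $N_*=a\varphi$ and $Z_*=\int_0^xb$ form a steady solution with the required bounds. The convergence as $A\to0$ follows from $b\leq6A/B$, the continuity of $b\mapsto(\varphi,a,\ell)$ at $b=0$, and the Gaussian bounds. It remains to exclude $a=0$.

\step{Step 3: The population is not zero}
At the fixed point, $y=p-V/\sqrt2$ and $u=b-A/\sqrt2$ satisfy
\begin{equation}\label{eq:yu}
y'=\Big(p+\frac V{\sqrt2}\Big)y+\frac u{\sqrt2}+\lambda-\ell-a\varphi,\qquad u'=2pu+\sqrt2Ay.
\end{equation}
Suppose that $a=0$, and note that $\lambda-\ell>0$. Since $y$ and $u$ grow at most linearly, we can integrate \eqref{eq:yu} from $+\infty$:
\begin{align*}
y(x)&=-\int_x^\infty e^{-\int_x^s(p+V/\sqrt2)}\Big(\frac{u(s)}{\sqrt2}+\lambda-\ell\Big)ds,\\
u(x)&=-\sqrt2A\int_x^\infty e^{-2\int_x^sp}\,y(s)\,ds.
\end{align*}
As $x\to+\infty$, these formulas show in turn that $y\to0$, that $u\to0$, that $y<0$ and that $u>0$. So $\varphi^2u$, which vanishes at $\pm\infty$, has a positive maximum. At that point $(\varphi^2u)'=\sqrt2A\varphi^2y=0$, and therefore
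\[
(\varphi^2u)''=\sqrt2A\varphi^2\big(u/\sqrt2+\lambda-\ell\big)>0.
\]
This is a contradiction. \qed

\subsection{Optimality of the extinction threshold}\label{app:sharp}

Fix $A>0$ and let $\lambda>0$ be small. It is enough to find a steady solution that satisfies \eqref{eq:loc}. We do so by solving \eqref{eq:yu} on $[0,\infty)$ with $\ell=0$ and $y(0)=0$.

For a constant $L$ to be chosen, consider the continuous pairs $(y,u)$ with $y(0)=0$ and $|y|,|u|\leq L\lambda$. Set
\[
V=\int_0^x\big(\sqrt2(1-\lambda)-u\big),\qquad p=y+\frac V{\sqrt2},\qquad\varphi=e^{-\int_0^xp}.
\]
We assume that $\lambda$, $L\lambda$ and $L^2\lambda$ are at most $1/4$. Then $x/2-1\leq p\leq2x+1$ and $y^2\leq\lambda/4$. Define $a$ by
\[
\int_0^\infty\cosh(\sqrt A\,x)\varphi^2f\,dx=0,\qquad f:=a\varphi+y^2-\lambda.
\]
Then $0<a\leq C_A\lambda$ and $|f|\leq C_A\lambda$, where $C_A$ denotes constants that depend only on $A$. Let
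\begin{align*}
\tilde y(x)&=\varphi(x)^{-2}\int_x^\infty\cosh\big(\sqrt A(s-x)\big)\varphi^2f\,ds,\\
\tilde u(x)&=-\sqrt{2A}\,\varphi(x)^{-2}\int_x^\infty\sinh\big(\sqrt A(s-x)\big)\varphi^2f\,ds.
\end{align*}
We have $\tilde y(0)=0$. Since $\varphi(s)/\varphi(x)\leq\exp\big((s-x)-(s-x)^2/4\big)$ for $s\geq x$, we also have $|\tilde y|,|\tilde u|\leq C_A\lambda$. We take this last constant as $L$.

The map $(y,u)\mapsto(\tilde y,\tilde u)$ is continuous for locally uniform convergence, and its image has locally bounded derivatives. It therefore has a fixed point, for which
\[
(\varphi^2y)'=\varphi^2\big(u/\sqrt2-f\big),\qquad(\varphi^2u)'=\sqrt2A\varphi^2y.
\]
This is \eqref{eq:yu}. The even extension of $N=a\varphi$ and the odd extension of $Z=Bx-V$ form a steady solution of (KBM). It satisfies \eqref{eq:loc}, because $N$ has Gaussian tails and $Z$ grows at most linearly. This completes the proof of Theorem~\ref{thm:ext}. \qed

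\begin{thebibliography}{99}

\bibitem{ACR} M. Alfaro, J. Coville, G. Raoul, Travelling waves in a nonlocal reaction-diffusion equation as a model for a population structured by a space variable and a phenotypic trait. \emph{Comm. Partial Differential Equations} {\bf 38}, 2126--2154 (2013).

\bibitem{AD} M. Alfaro, A. Ducrot, Population invasion with bistable dynamics and adaptive evolution: the evolutionary rescue. \emph{arXiv:1801.07024} (2018).

\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} {\bf 30}, 33--76 (1978).

\bibitem{Barton} N.H. Barton, Adaptation at the edge of a species' range. In \emph{Integrating ecology and evolution in a spatial context}, Blackwell, 365--392 (2001).

\bibitem{BJS} H. Berestycki, T. Jin, L. Silvestre, Propagation in a non local reaction diffusion equation with spatial and genetic trait structure. \emph{Nonlinearity} {\bf 29}, 1434--1466 (2016).

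\bibitem{CC} R.S. Cantrell, C. Cosner, Spatial ecology via reaction-diffusion equations. Wiley, 2003.

\bibitem{CLL} G.-Q. Chen, C.D. Levermore, T.-P. Liu, Hyperbolic conservation laws with stiff relaxation terms and entropy. \emph{Comm. Pure Appl. Math.} {\bf 47}, 787--830 (1994).

\bibitem{Fisher} R.A. Fisher, The genetical theory of natural selection. Oxford University Press, 1930.

\bibitem{KV} M.-J. Kang, A. Vasseur, $L^2$-contraction for shock waves of scalar viscous conservation laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 34}, 139--156 (2017).

\bibitem{KB} M. Kirkpatrick, N.H. Barton, Evolution of a species' range. \emph{Amer. Nat.} {\bf 150}, 1--23 (1997).

\bibitem{MV} J. M\'endez-Vera, G. Raoul, F. Massol, N. Loeuille, Effects of variations in adaptation potential on invasion speeds and species ranges. \emph{bioRxiv}, doi:10.1101/529735.

\bibitem{Miller} J.R. Miller, Invasion waves and pinning in the Kirkpatrick-Barton model of evolutionary range dynamics. \emph{J. Math. Biol.} {\bf 78}, 257--292 (2019).

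\bibitem{MZ} J.R. Miller, H. Zeng, Range limits in spatially explicit models of quantitative traits. \emph{J. Math. Biol.} {\bf 68}, 207--234 (2014).

\bibitem{MR} S. Mirrahimi, G. Raoul, Dynamics of sexual populations structured by a space variable and a phenotypical trait. \emph{Theor. Popul. Biol.} {\bf 84}, 87--103 (2013).

\bibitem{Pease} C.M. Pease, R. Lande, J. Bull, A model of population growth, dispersal and evolution in a changing environment. \emph{Ecology} {\bf 70}, 1657--1664 (1989).

\bibitem{Raoul} G. Raoul, Macroscopic limit from a structured population model to the Kirkpatrick-Barton model. \emph{Bull. Sci. Math.} {\bf 205}, 103697 (2025); arXiv:1706.04094.

\bibitem{SM} F. Shirani, J.R. Miller, Competition, trait variance dynamics, and the evolution of a species' range. \emph{arXiv:2104.05923} (2021).

\bibitem{Weinberger} H.F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems. \emph{Rend. Mat.} {\bf 8}, 295--310 (1975).

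\bibitem{Yud} V.I. Yudovich, Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} {\bf 3}, 1407--1456 (1963).

\end{thebibliography}
\end{document}
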